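\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Fact}{Fact}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\om}{\omega}
\newcommand{\upto}{\mathord{\upharpoonright}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\AD}{\mathsf{AD}}

\title{Wadge-like Degrees of Non-Borel bqo-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T. Kihara and V. Selivanov described the $\bD^0_\alpha$-degrees of Borel functions from Baire space to a better quasiorder $Q$ by iterated labeled forests, and asked for a non-Borel generalisation. Assuming $\AD^+$, we extend their theorem to all functions: for every countable $\alpha>0$, the $\bD^0_\alpha$-degrees are isomorphic to the iterated forests labeled by the non-self-dual Borel-Wadge degrees. The range of reducibilities is optimal, since no other amenable reducibility admits such a description, already for $3$-partitions. For countable $Q$ and functions with finitely many coanalytic mind changes, we identify the labels with the well-founded $Q$-labeled trees on $\om_1$. We also show that this description of the labels does not extend to trees on $\om_2$.
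\end{abstract}

\section{Introduction}\label{in}

W. Wadge \cite{wad84} compared subsets of Baire space $\calN=\om^\om$ by continuous preimages. His definition makes sense for functions $A,B\colon\calN\to Q$ into any quasiorder $Q$, also called {\em $Q$-partitions}: we write $A\leq_WB$ if some continuous $f$ satisfies $A(x)\leq_QB(f(x))$ for all $x$. Sets are the case $Q=\bar2$, where $\bar k$ is the antichain $\{0,\dots,k-1\}$. Allowing $f$ to be a $\bD^0_\alpha$-function or a Borel function gives coarser reducibilities $\leq_\alpha$ and $\leq_\Bor$.

For sets, these changes do not affect the shape of the hierarchy. Under the axiom of determinacy $\AD$, the Wadge degrees of all sets are isomorphic to the Borel-Wadge degrees, by A. Andretta and D. Martin \cite{am03}, and to the degrees of any Borel amenable reducibility, by L. Motto Ros \cite{mr09}. Some larger classes of reductions are treated in \cite{mr10}. Building on work of A. Louveau, R. Carroy, A. Medini and S. M\"uller \cite{cmm22} generated all non-self-dual Wadge classes of sets from those closed under Borel preimages.

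For a better quasiorder (bqo) $Q$, the Wadge degrees are again a bqo under suitable determinacy assumptions \cite{ems87,Blo14,km18}, but their structure is far richer. V. Selivanov \cite{s07} described the $\bD^0_2$ $k$-partitions by labeled forests, and T. Kihara and A. Montalb\'an \cite{km19} described all Borel $Q$-partitions by the iterated labeled forests $\calT^\sqcup_{\om_1}(Q)$. Kihara and Selivanov \cite{ks} then proved that the same forests describe, level by level, the $\leq_\alpha$-degrees of Borel $Q$-partitions. In \cite[Section 5]{ks} they asked for generalisations of the last two theorems to some class of non-Borel functions. The non-Borel descriptions known to us concern sets or ordinal-valued functions. In particular, A. Kechris and D. Martin showed that the sets with finitely many coanalytic mind changes occupy $\om_2$ Wadge levels, see \cite{st81,ki22}.

In this paper we answer this question. We work in $\mathsf{ZF}+\mathsf{DC}+\AD^+$, as in \cite{km18}. Let $P_Q$ consist of the $Q$-partitions which are non-self-dual with respect to Borel functions. Our results are the following.

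\begin{enumerate}
\item For every bqo $Q$ and $0<\alpha<\om_1$, we have
\[(Q^\calN;\leq_\alpha)\simeq(\calT^\sqcup_{\om_1}(P_Q);\leq_h)\simeq(Q^\calN;\leq_W).\]
The level-by-level statement of \cite{ks} also extends to a hierarchy which exhausts $Q^\calN$ (Theorem \ref{mainth}).
\item The $\leq_\alpha$ are the only amenable reducibilities for which this holds (Theorem \ref{thm:range}). In particular, $(\bar3^\calN;\leq_\Bor)\not\simeq(\bar3^\calN;\leq_W)$, so the Andretta--Martin isomorphism fails for $3$-partitions.
\item If $Q$ is countable, then for partitions with finitely many coanalytic mind changes, $P_Q$ may be replaced by the well-founded $Q$-labeled trees on $\om_1$ (Theorem \ref{thm:trees}). This is a purely combinatorial description of a class containing all finite partitions into Boolean combinations of analytic sets. Trees on $\om_2$ no longer describe an initial segment of $P_{\bar3}$ (Theorem \ref{thm:omega2}).
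\end{enumerate}

We do not reprove the Borel theorems. The main step is a transfer principle: for all $\alpha$ at once, arbitrary $Q$-partitions have the same degree structure as {\em Borel} $P_Q$-partitions. We do not obtain a combinatorial description of the whole of $P_Q$.

Section \ref{prel} collects the background, and Section \ref{main} proves the main result. Section \ref{amenable} treats amenable reducibilities, and Section \ref{forest} the description of the labels.

\section{Preliminaries}\label{prel}

\subsection{Descriptive set theory and reducibilities}

We write $\simeq$ for isomorphism of quotient posets and $fg$ for $f\circ g$. Inequalities $A\leq_QB$ between functions are pointwise. Basic clopen sets are identified with $\calN$ by deleting the common initial segment. The sum of partitions is given by $(\bigoplus_iA_i)(nx)=A_n(x)$. A partition is {\em Borel} (or $\bD^0_\alpha$) if it has countable range and Borel (or $\bD^0_\alpha$) fibres. The corresponding classes are $\bD^1_1(Q^\calN)$ and $\bD^0_\alpha(Q^\calN)$.

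A function $h$ on $\calN$ is a {\em contraction} if $h(x)(k)$ depends only on $x\upto k$. Every contraction has a fixed point. We use the interleaving homeomorphism $\langle x,y\rangle$ of $\calN^2$ with $\calN$. We also code sequences as $z=\langle(z)_0,(z)_1,\dots\rangle$, storing $(z)_n(k)$ at a position $\geq k$. Thus a sequence of contractions is coded by a contraction.

Any class $\calG$ of functions on $\calN$ which is closed under composition and contains the Lipschitz functions induces a reducibility $\leq_\calG$. The class $D_\alpha$ of functions under which preimages of $\bD^0_\alpha$ sets are $\bD^0_\alpha$ induces $\leq_\alpha$. Its subclass $D^W_\alpha$ of functions which are continuous on each piece of a countable $\bD^0_\alpha$-partition induces $\leq^W_\alpha$. For $\alpha=1$ both are $\leq_W$. We use $\leq_\Bor$ also for functions defined on non-empty Borel sets. Composing such a function with a Borel retraction onto its domain gives a Borel equivalent total function.

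Let $\WO$ be the set of codes of countable ordinals, and let $|w|$ be the ordinal coded by $w$. The set $\WO$ is coanalytic and not analytic, and each set $\{w\in\WO:|w|=\gamma\}$ is Borel. We need the following classical facts, see \cite[Section 35]{ke95} and \cite[Section 28]{kan}.

\begin{Fact}\label{fact:bound}
\begin{enumerate}
\item The map $w\mapsto|w|$ is bounded below $\om_1$ on each analytic subset of $\WO$. Hence every coanalytic set $X$ has Borel subsets $(Y_\beta)_{\beta<\om_1}$ such that each analytic subset of $X$ is contained in some $Y_\beta$.
\item (Solovay) $\AD$ implies that $\om_2$ is regular.
\end{enumerate}
\end{Fact}

\subsection{Determinacy and self-duality}

A $Q$-partition $A$ is {\em $\calG$-self-dual} if some $f\in\calG$ satisfies $A(f(x))\not\leq_QA(x)$ for all $x$. We omit $\calG$ when it is the class of continuous functions.

\begin{Fact}[{\cite{ems87,Blo14}, \cite[Section 1.2]{km18}}]\label{fact:bqo}
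Let $Q$ be a bqo.
\begin{enumerate}
\item $(Q^\calN;\leq_W)$ is a bqo.
\item If $A\in Q^\calN$ is self-dual, then $\calN$ is a disjoint union of basic clopen sets $V_i$ with $A\upto V_i<_WA$.
\end{enumerate}
\end{Fact}

This is our only use of $\AD^+$ beyond $\AD$. For countable $Q$, Fact \ref{fact:bqo} holds if all sets are determined and Ramsey, and for Borel partitions it needs no extra axiom \cite[Section 1.3]{km18}. By (1), every quasiorder on $Q^\calN$ which contains $\leq_W$ is well-founded.

The next two lemmas are standard forms of Wadge's lemma, cf.~\cite[Section 3]{km18}. They hold for any quasiorder $Q$.

\begin{Lemma}\label{lem:wadge}
Let $X\subseteq\calN$, $A\colon\calN\to Q$ and $B\colon X\to Q$. Either there is a contraction $h$ with $B\leq_QAh$ on $X$, or there is a Lipschitz $\sigma\colon\calN\to X$ with $B(\sigma(y))\not\leq_QA(y)$ for all $y$.
\end{Lemma}

\begin{proof}
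Player I plays $y$ and Player II plays $x$. Player I wins if $x\notin X$ or $B(x)\leq_QA(y)$. A winning strategy for I gives $h$, and one for II gives $\sigma$.
\end{proof}

\begin{Lemma}\label{lem:absorb}
\begin{enumerate}
\item $A$ is $\calG$-non-self-dual iff for every $f\in\calG$ there is a contraction $h$ with $Af\leq_QAh$.
\item If $A$ is non-self-dual, $X\subseteq\calN$, and $f\colon X\to\calN$ is continuous, then there is a contraction $h$ with $Af\leq_QAh$ on $X$.
\item If $A$ is $\calG$-non-self-dual, $g\in\calG$, and $A(g(x))\not\leq_QB(x)$ for all $x$, then $A\not\leq_\calG B$. For $\calG=\Bor$, the common domain of $g$ and $B$ may be any Borel set.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:wadge} with $B=Af$. In the second alternative, $f\sigma$ witnesses self-duality. This proves (2) and the forward direction of (1). For the converse, a fixed point $x$ of $h$ satisfies $A(f(x))\leq_QA(x)$. For (3), if $A\leq_QBk$ with $k\in\calG$, then $gk$ witnesses that $A$ is $\calG$-self-dual.
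\end{proof}

\subsection{Tree calculus and the Borel case}

Let $R$ be a bqo. An {\em $R$-tree on an ordinal $\kappa$} is a non-empty well-founded tree $T\subseteq\kappa^{<\om}$ with a labeling $T\to R$. We write $S\leq_hT$ if there is a monotone map $S\to T$ sending each node to a node with a greater or equivalent label. By $R^\sqcup$ we denote the non-empty countable subsets of $R$, where $U\leq V$ if each element of $U$ is below some element of $V$.

The {\em iterated $R$-labeled forests} $\calT^\sqcup_{\om_1}(R)$ are terms built from elements of $R$ by countable disjoint union, by adding a root, and by operations $s_\beta$ ($\beta<\om_1$) which turn a tree into a single label. They carry an extension of $\leq_h$ and are stratified into levels $\calT^\sqcup_\eta(R)$, $\eta<\om_1$. Level $0$ is $R^\sqcup$, level $1$ consists of the countable forests of $R$-trees on $\om$, level $2$ of the forests labeled by such trees, and so on. The full definition is in \cite[Section 2.3]{ks}. We use it only through the following fact.

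\begin{Fact}[\cite{km19,ks}]\label{fact:ks}
Let $R$ be a bqo, $0<\alpha<\om_1$ and $\eta<\om_1$.
\begin{enumerate}
\item $(\calT^\sqcup_\eta(R);\leq_h)\simeq(\bD^0_{\alpha+\eta}(R^\calN);\leq_\alpha)$ and $(\calT^\sqcup_{\om_1}(R);\leq_h)\simeq(\bD^1_1(R^\calN);\leq_\alpha)$.
\item Every Borel $R$-partition is $\equiv^W_\alpha$-equivalent to a sum $\bigoplus_iF_i$ of Borel $D_\alpha$-non-self-dual $R$-partitions.
\end{enumerate}
\end{Fact}

Item (1) is the main result of \cite{ks}, and (2) is contained in its proof. Indeed, for $\alpha=1+\xi$, \cite[Fact 5 and Lemma 5]{ks} give such a sum with $F_i=\mu(T_i)\circ\mathcal{U}_\xi$ for trees $T_i$, in the notation used there. These partitions are conciliatory, hence non-self-dual \cite[Section 2]{km19}. For $f\in D_\alpha$, universality of $\mathcal{U}_\xi$ gives a continuous $g$ with $F_if=F_ig$ \cite[proof of Lemma 3]{ks}, so they are $D_\alpha$-non-self-dual. These arguments involve countably many labels at a time and need no choice beyond $\mathsf{DC}$.

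\section{Main result}\label{main}

Fix a bqo $Q$. We call a $Q$-partition {\em prime} if it is $\Bor$-non-self-dual. Let $P=P_Q$ be the set of primes, quasi-ordered by $\leq_W$. It is a bqo by Fact \ref{fact:bqo}, and its order agrees with $\leq_\Bor$ by Lemma \ref{lem:absorb} (1).

Let $F$ be a Borel $P$-partition, and list its values without repetition as $p_1,p_2,\dots$. Put $\pi(z)=(z)_0$, and put $v_F(z)=(z)_n$ if $F(\pi(z))=p_n$. Then $v_F$ is Borel, and we define a $Q$-partition by
\[\widehat F(z)=F(\pi(z))\big(v_F(z)\big).\]
In words, the first coordinate selects a prime, which is then evaluated at its own coordinate. Lemma \ref{lem:embed} below shows that the Wadge degree of $\widehat F$ does not depend on the listing. Let $\bD^*_\alpha(Q^\calN)$ consist of the $Q$-partitions Wadge equivalent to $\widehat F$ for some $F\in\bD^0_\alpha(P^\calN)$.

\begin{Theorem}\label{mainth}
Let $Q$ be a bqo, $0<\alpha<\om_1$ and $\eta<\om_1$. The reducibilities $\leq_\alpha$ and $\leq^W_\alpha$ coincide on $Q^\calN$, and $F\mapsto\widehat F$ induces an isomorphism $(\bD^1_1(P_Q^\calN);\leq_\alpha)\simeq(Q^\calN;\leq_\alpha)$. Moreover,
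\[(\calT^\sqcup_\eta(P_Q);\leq_h)\simeq(\bD^*_{\alpha+\eta}(Q^\calN);\leq_\alpha)
\quad\text{and}\quad
(\calT^\sqcup_{\om_1}(P_Q);\leq_h)\simeq(Q^\calN;\leq_\alpha).\]
\end{Theorem}

\begin{Corollary}\label{cor:main}
For every bqo $Q$ and $0<\alpha<\om_1$, we have $(Q^\calN;\leq_\alpha)\simeq(Q^\calN;\leq_W)$.
\end{Corollary}

On the left-hand side, $\calN$ may be replaced by any uncountable Polish space if $\alpha\geq\om$, and by any countable dimensional one if $\alpha\geq3$, since these spaces are $D_\alpha$-isomorphic to $\calN$ \cite{mss15}.

We first show that primes cannot be split along Borel sets, and that every partition splits into primes. The change of topology in the second proof comes from the case of sets \cite{am03,mr09}.

\begin{Lemma}\label{lem:prime}
Let $p$ be prime and $p\leq_\Bor A$. If the domain of $A$ is a countable union of Borel sets $X_n$, then $p\leq_\Bor A\upto X_n$ for some $n$.
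\end{Lemma}

\begin{proof}
Pulling back along the reduction, we may assume that $A=p$ and that the $X_n$ are non-empty and disjoint. Let $r_n$ be a Borel retraction of $\calN$ onto $X_n$. If the conclusion fails, then $p\not\leq_Wpr_n$ for all $n$. Lemma \ref{lem:wadge} then gives continuous $\sigma_n$ with $p(\sigma_n(y))\not\leq_Qp(y)$ for $y\in X_n$. The function $\bigcup_n\sigma_n\upto X_n$ shows that $p$ is not prime.
\end{proof}

\begin{Lemma}\label{lem:decomp}
Let $X$ be a non-empty Borel set and $A\colon X\to Q$. Then $X$ has a countable Borel partition such that the restriction of $A$ to each piece is Borel equivalent to a prime.
\end{Lemma}

\begin{proof}
We use induction on the Borel degree of $A$. Let $B$ be $\leq_W$-minimal among the total partitions Borel equivalent to $A$. If $B$ is prime, we are done. Otherwise, let a Borel function $f$ witness that it is not.

There is a finer zero-dimensional Polish topology on $\calN$ in which $f$ is a continuous self-map \cite[Section 13]{ke95}. Hence there are a closed set $K\subseteq\calN$ and a continuous bijection $e\colon K\to\calN$ such that $e^{-1}fe$ is continuous. Let $r\colon\calN\to K$ be a continuous retraction and put $B'=Ber$. Then $B'\leq_WB$, and $B\leq_\Bor B'$ via $e^{-1}$. Moreover, $B'$ is self-dual via $e^{-1}fer$.

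By Fact \ref{fact:bqo}, there is a clopen partition $(V_i)$ with $B'\upto V_i<_WB$. Minimality of $B$ gives $B'\upto V_i<_\Bor A$. Pull the $V_i$ back along a Borel reduction of $A$ to $B'$, and apply the induction hypothesis to $A$ on each non-empty piece.
\end{proof}

The next lemma says that only the first coordinate contributes to the complexity of a reduction to $\widehat F$.

\begin{Lemma}\label{lem:lift}
Let $F,G$ be Borel $P$-partitions, and let $f,g$ be Borel functions on $\calN$ with $G\leq_PFf$. Then there is a function $\ell$ such that
\[G(x)(g(x))\leq_Q\widehat F(\ell(x))\quad\text{for all }x.\]
If $f$ is a contraction, or belongs to $D^W_\alpha$, then the same is true of $\ell$.
\end{Lemma}

\begin{proof}
There are only countably many pairs $(G(x),F(f(x)))$. Choosing a continuous reduction for each of them, we obtain a Borel $g'$ with $G(x)(g(x))\leq_QF(f(x))(g'(x))$. For each value $p_n$ of $F$, Lemma \ref{lem:absorb} (1) gives a contraction $h_n$ with $p_ng'\leq_Qp_nh_n$. Let $h_n$ be constant for unused indices, and put $\ell=\langle f,h_1,h_2,\dots\rangle$.
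\end{proof}

\begin{Lemma}\label{lem:embed}
For Borel $P$-partitions $F,G$ we have: $F\leq^W_\alpha G$ iff $\widehat F\leq^W_\alpha\widehat G$ iff $\widehat F\leq_\alpha\widehat G$.
\end{Lemma}

\begin{proof}
If $F\leq_PGf$ with $f\in D^W_\alpha$, then $F\pi\leq_PGf\pi$, and Lemma \ref{lem:lift} with $g=v_F$ gives $\widehat F\leq^W_\alpha\widehat G$. This in turn implies $\widehat F\leq_\alpha\widehat G$.

Now assume $\widehat F\leq_\alpha\widehat G$, and write $F\equiv^W_\alpha\bigoplus_iF_i$ as in Fact \ref{fact:ks} (2). By the first paragraph, $\widehat{F_i}\leq_\alpha\widehat G$ for every $i$. So it suffices to prove $F\leq_WG$ when $F$ is $D_\alpha$-non-self-dual.

We first check that $\widehat F$ is then $D_\alpha$-non-self-dual. Given $\theta\in D_\alpha$, Lemma \ref{lem:absorb} (1) yields a contraction $h$ with $F\pi\theta\leq_PFh$. Lemma \ref{lem:lift} with $g=v_F\theta$ yields a contraction $\ell$ with $\widehat F\theta\leq_Q\widehat F\ell$, as required by Lemma \ref{lem:absorb} (1).

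Suppose that $F\not\leq_WG$. By Lemma \ref{lem:wadge}, there is a continuous $\sigma$ with $F(\sigma(x))\not\leq_PG(x)$ for all $x$. For each of the countably many pairs $(p,p')=(F(\sigma(x)),G(x))$, the same lemma gives a continuous $\sigma_{p,p'}$ with $p(\sigma_{p,p'}(y))\not\leq_Qp'(y)$ for all $y$. Let $g(z)=\sigma_{p,p'}(v_G(z))$, where $(p,p')$ is the pair at $x=\pi(z)$. Then $g$ is Borel and
\[F(\sigma\pi(z))(g(z))\not\leq_Q\widehat G(z)\quad\text{for all }z.\]
By Lemma \ref{lem:lift}, the left-hand side is below $\widehat F(\ell(z))$ for a continuous $\ell$. Hence $\widehat F(\ell(z))\not\leq_Q\widehat G(z)$ for all $z$. By Lemma \ref{lem:absorb} (3), $\widehat F\not\leq_\alpha\widehat G$, a contradiction.
\end{proof}

It remains to prove surjectivity. A Borel $P$-partition $F$ is a {\em profile} of $A\in Q^\calN$ if $\calN$ has a countable Borel partition such that, on each piece $X$, the function $F$ is constant with value Borel equivalent to $A\upto X$. Profiles exist by Lemma \ref{lem:decomp}. That lemma also lets us {\em refine} a profile $F$ along any countable Borel partition: we get a profile $F'\leq_PF$ whose pieces refine both that partition and the pieces of $F$.

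\begin{Lemma}\label{lem:onto}
Every $A\in Q^\calN$ has a profile $G$ with $A\equiv_W\widehat G$.
\end{Lemma}

\begin{proof}
For any profile $G$ of $A$ there is a Borel $g$ with $A(x)\leq_QG(x)(g(x))$, so $A\leq_W\widehat G$ by Lemma \ref{lem:lift}. We prove the following by induction on the Wadge degree of $F$: every $A$ with profile $F$ has a profile $G$ with $\widehat G\leq_WA$.

CASE 1. $F$ is self-dual.

Take a partition into basic clopen sets $V_i$ with $F\upto V_i<_WF$. Refining $F$ along it, we see that each $A\upto V_i$ has a profile strictly Wadge below $F$. By induction, $A\upto V_i$ has a profile $G_i$ with $\widehat{G_i}\leq_WA\upto V_i$. The union $G$ of the $G_i$ is a profile of $A$. By Lemma \ref{lem:lift}, the restriction of $\widehat G$ to the clopen set $\pi^{-1}(V_i)$ reduces continuously to $\widehat{G_i}$. Hence $\widehat G\leq_WA$.

CASE 2. $F$ is non-self-dual.

If $\widehat F\leq_WA$, take $G=F$. Otherwise there is a continuous $\sigma$ with $\widehat F(\sigma(x))\not\leq_QA(x)$ for all $x$. Refine $F$ along the fibres of $F\pi\sigma$ to a profile $F'$. Let $X$ be a piece of $F'$, and let $p$ be the value of $F\pi\sigma$ on $X$. Then
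\[p(v_F\sigma(x))\not\leq_QA(x)\quad\text{for all }x\in X.\]
Since $p$ is prime, Lemma \ref{lem:absorb} (3) gives $p\not\leq_\Bor A\upto X$. Thus $F(\pi\sigma(x))\not\leq_PF'(x)$ for all $x\in\calN$. Since $F$ is non-self-dual, the same lemma gives $F\not\leq_WF'$. Therefore $F'<_WF$, and the induction hypothesis applies to $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}.]
By Lemmas \ref{lem:embed} and \ref{lem:onto}, $\leq_\alpha$ and $\leq^W_\alpha$ coincide on $Q^\calN$, and $F\mapsto\widehat F$ induces an isomorphism $(\bD^1_1(P^\calN);\leq^W_\alpha)\simeq(Q^\calN;\leq_\alpha)$. The two reducibilities also coincide on $\bD^1_1(P^\calN)$. Indeed, let $F\leq_\alpha G$ and let $F_i$ be as in Fact \ref{fact:ks} (2). Then $F_i\leq_WG$ by Lemmas \ref{lem:wadge} and \ref{lem:absorb} (3), so $F\leq^W_\alpha G$. By definition, the isomorphism maps the degrees of $\bD^0_{\alpha+\eta}(P^\calN)$ onto those of $\bD^*_{\alpha+\eta}(Q^\calN)$. Now apply Fact \ref{fact:ks} (1) with $R=P$.
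\end{proof}

The proof is local. Let $Q$ be countable, and let $\mathbf{\Lambda}$ be a $\sigma$-algebra which contains the Borel sets and is closed under Borel preimages. If the sets in $\mathbf{\Lambda}$ are determined and Ramsey, then Fact \ref{fact:bqo} holds for $\mathbf{\Lambda}$-measurable partitions \cite[Section 1.3]{km18}, and no construction above leaves $\mathbf{\Lambda}$. So Theorem \ref{mainth} holds without $\AD^+$ for $\mathbf{\Lambda}$-measurable partitions and primes. For example, it holds for $\mathbf{\Lambda}=\bD^1_n$ in $\mathsf{ZFC}$ with projective determinacy. For $\mathbf{\Lambda}=\bD^1_1$, every prime is equivalent to a constant by Lemma \ref{lem:prime}, and the statement becomes the main theorem of \cite{ks}.

\section{Amenable reducibilities}\label{amenable}

For a class $\calF$ of functions on $\calN$, let $\Delta_\calF$ consist of the sets $\{x:f(x)(0)=0\}$ with $f\in\calF$. We call $\calF$ {\em amenable} if it is closed under composition, contains the Lipschitz functions, and is closed under gluing countably many of its members along a partition into $\Delta_\calF$ sets. This is the definition of Borel amenability in \cite{mr09}, without the requirement that the functions be Borel.

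\begin{Theorem}\label{thm:range}
For an amenable class $\calF$, the following are equivalent:
\begin{enumerate}
\item $\Delta_\calF=\bD^0_\alpha$ for some $0<\alpha<\om_1$;
\item $(Q^\calN;\leq_\calF)\simeq(Q^\calN;\leq_W)$ for every bqo $Q$;
\item $(\bar3^\calN;\leq_\calF)\simeq(\calT^\sqcup_{\om_1}(R);\leq_h)$ for some bqo $R$.
\end{enumerate}
In this case, $\leq_\calF$ coincides with $\leq_\alpha$ on $Q^\calN$ for every bqo $Q$.
\end{Theorem}

The class $\Delta_\calF$ contains the basic clopen sets and is closed under complements and $\calF$-preimages. If it has a non-Borel member, then it contains all analytic and coanalytic sets by Wadge's lemma. Otherwise $\calF$ consists of Borel functions, and $\Delta_\calF$ is $\bD^1_1$ or some $\bD^0_\alpha$ by \cite[Proposition 4.3]{mr09}.

\begin{Lemma}\label{lem:amen}
Let $\calF$ be amenable and $\bD^0_\alpha\subseteq\Delta_\calF$. For partitions with values in a bqo, $A\leq_\alpha B$ implies $A\leq_\calF B$.
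\end{Lemma}

\begin{proof}
By Fact \ref{fact:bqo} and induction, $\calN$ is a disjoint union of basic clopen sets $V_i$ such that each $B\upto V_i$ is non-self-dual. By Theorem \ref{mainth}, some reduction of $A$ to $B$ is continuous on each piece of a countable $\bD^0_\alpha$-partition. Subdividing, we may assume that it maps each piece into a single $V_i$. By Lemma \ref{lem:absorb} (2), we can replace it on each piece by a total Lipschitz function. Gluing these functions gives a reduction in $\calF$.
\end{proof}

For the converse, we use a Solovay game to join $\om_1$ many sets along $\WO$. Joins of this kind are used for sets in \cite{ki22}. Here we give the ill-founded codes a third value.

\begin{Lemma}\label{lem:fail}
Let $\calF$ be amenable and $\bD^1_1\subseteq\Delta_\calF$. Then $(\bD^1_1(R^\calN);\leq_W)\not\simeq(\bar3^\calN;\leq_\calF)$ for every bqo $R$.
\end{Lemma}

\begin{proof}
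Suppose that $\iota$ is an isomorphism. We may assume that $R$ is a poset. Comparing minimal degrees, we see that $R$ has exactly three minimal elements. Name them $0,1,2$ so that $\iota$ fixes these constants. Then $\iota$ preserves the range of each $\bar3$-valued partition.

Fix a $\bS^0_2$-complete set. For distinct $i,j<3$, let $E_{ij}$ take the value $j$ on this set and $i$ elsewhere. For $\gamma<\om_1$, let $\mathbf{d}_\gamma$ be the Wadge degree of the characteristic function of a complete set for level $1+\gamma$ of the difference hierarchy over the open sets. These degrees increase with $\gamma$ and lie below $E_{01}$ and $E_{10}$. By the Hausdorff--Kuratowski theorem, no $\bD^0_2$-partition bounds them all. Choose $B_0\in\iota(E_{01})$ and $B_1\in\iota(E_{10})$. Since every common lower bound of $E_{01}$ and $E_{10}$ is $\bD^0_2$,
\begin{equation}\label{eq:gap}
\text{no common lower bound of $B_0$ and $B_1$ lies above all $\iota(\mathbf{d}_\gamma)$.}
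\end{equation}

The partitions $B_0,B_1$ are $\{0,1\}$-valued and $\leq_\calF$-incomparable. By Lemma \ref{lem:wadge}, $B_1\sigma=1-B_0$ for a Lipschitz $\sigma$. If $B_0f=1-B_0$ for some $f\in\calF$, then $B_1\sigma f=B_0$, which is impossible. So $B_0$, and likewise $B_1$, is $\calF$-non-self-dual. By Lemma \ref{lem:absorb} (1), every common lower bound reduces to both by contractions.

Code the pairs of contractions as $(h^0_c,h^1_c)$, $c\in\calN$, so that $h^i_c(y)$ is continuous in $(c,y)$. Let Player I play $w$ and Player II play $c$. Player II wins if either $w\notin\WO$, or $B_0h^0_c=B_1h^1_c$ and this partition has degree at least $\iota(\mathbf{d}_{|w|})$. The outcomes $w$ of a winning strategy for I would form an analytic subset of $\WO$, bounded by some $\gamma$. Player II would defeat it with a code for a member of $\iota(\mathbf{d}_\gamma)$. So II has a winning strategy $\tau$. Put $X=\{\langle w,y\rangle:w\in\WO\}$ and
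\[C(\langle w,y\rangle)=\begin{cases}B_0(h^0_{\tau(w)}(y))&\text{if }w\in\WO,\\ 2&\text{otherwise.}\end{cases}\]
Then $C$ lies above all $\iota(\mathbf{d}_\gamma)$. The maps $\langle w,y\rangle\mapsto h^i_{\tau(w)}(y)$ are continuous, so Lemma \ref{lem:amen} gives $f_0,f_1\in\calF$ with
\begin{equation}\label{eq:both}
C=B_0f_0=B_1f_1\quad\text{on }X.
\end{equation}

CASE 1. $\Delta_\calF$ has a non-Borel member.

Then $X\in\Delta_\calF$. Change the value $2$ of $C$ to $0$. The resulting partition still lies above all $\iota(\mathbf{d}_\gamma)$. It reduces to each $B_i$ by gluing $f_i$ with a constant function. This contradicts (\ref{eq:gap}).

CASE 2. $\Delta_\calF=\bD^1_1$.

We claim that no $\iota(E_{ij})$ is below $C$. Suppose that $Cg\in\iota(E_{ij})$ with $g\in\calF$. If $\{i,j\}=\{0,1\}$, then $g$ maps into $X$. By (\ref{eq:both}), $Cg$ is below both $B_0$ and $B_1$, contradicting their incomparability. If $2\in\{i,j\}$, then every partition below $Cg$ is $\{i,j\}$-valued with analytic $2$-fibre. By Wadge's lemma, such partitions have at most four $\calF$-degrees: two constant, one non-constant Borel, and one non-Borel. But there are infinitely many degrees below $E_{ij}$. This proves the claim.

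Let $F\in\iota^{-1}(C)$. No value of $F$ is above two distinct minimal elements $i,j$, since otherwise $E_{ij}\leq_WF$. Let $G(x)$ be the unique minimal element below $F(x)$. Then $G\leq_WF$, and any reduction of a $\bar3$-valued partition to $F$ is also a reduction to $G$. So $G$ is a Borel $3$-partition above all $\mathbf{d}_\gamma$ and above no $E_{ij}$.

In particular, $G$ is not $\bD^0_2$. Hence there is a non-empty closed set $K$ on no non-empty relatively open subset of which $G$ is constant. (Otherwise, transfinite removal of such subsets would partition $\calN$ into countably many $\bD^0_2$ sets on which $G$ is constant.) Passing to a relatively clopen subset, we may assume that $G^{-1}(i)$ is comeagre in $K$ and $G^{-1}(j)$ is dense in $K$, for some $i\neq j$. By the Baire category theorem, no $\bS^0_2$ set contains $G^{-1}(i)$ and misses $G^{-1}(j)$. Thus no contraction $h$ satisfies $G=E_{ji}h$ on $G^{-1}\{i,j\}$. By Lemma \ref{lem:wadge}, $G\sigma=E_{ij}$ for a continuous $\sigma$, a contradiction.
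\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}.]
If (1) holds, then $\calF\subseteq D_\alpha$, so $\leq_\calF$ coincides with $\leq_\alpha$ by Lemma \ref{lem:amen}. Then (2) follows from Corollary \ref{cor:main}. By Theorem \ref{mainth}, (2) implies (3). If (1) fails, then $\bD^1_1\subseteq\Delta_\calF$, and (3) fails by Lemma \ref{lem:fail} and Fact \ref{fact:ks} (1).
\end{proof}

\section{Characterisation in terms of uncountable trees}\label{forest}

In this section $Q$ is a countable bqo. Let $\bC(Q^\calN)$ be the class of partitions $A$ with {\em finitely many coanalytic mind changes}. This means that there are coanalytic sets $\calN=X_0\supseteq X_1\supseteq\cdots$ with empty intersection, and functions $a_n\colon X_n\to Q$ with coanalytic fibres, such that $A=a_n$ on $X_n\setminus X_{n+1}$. For $Q=\bar2$ this is the class in the Kechris--Martin theorem; the mind-change viewpoint is taken from \cite{ki22}.

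The class $\bC(Q^\calN)$ is closed under composition with Borel functions and under gluing along countable Borel partitions. It contains every $A$ whose value depends only on membership in finitely many coanalytic sets. To see this, let $X_n$ consist of the points lying in at least $n$ of the sets, use the reduction property to select $n$ sets containing the point, and let $a_n$ guess that there are no others.

Let $\calS(Q)$ be the set of $Q$-trees on $\om_1$, quasi-ordered by $\leq_h$.

\begin{Theorem}\label{thm:trees}
For every countable bqo $Q$ and $0<\alpha<\om_1$,
\[(\bC(Q^\calN);\leq_\Bor)\simeq\calS(Q)^\sqcup
\quad\text{and}\quad
(\bC(Q^\calN);\leq_\alpha)\simeq(\calT^\sqcup_{\om_1}(\calS(Q));\leq_h).\]
\end{Theorem}

One might hope to describe all primes by allowing trees on larger ordinals. This fails at the next cardinal.

\begin{Theorem}\label{thm:omega2}
Let $\mathcal{K}$ be a set of $\bar3$-trees on ordinals which contains all $\bar3$-trees on $\om_2$. Then $(\mathcal{K};\leq_h)$ is not isomorphic to an initial segment of $P_{\bar3}$.
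\end{Theorem}

A partial function on $\calN$ is {\em $\bP^1_1$-measurable} if preimages of open sets are coanalytic. Such a function is Borel on every Borel subset of its domain. Preimages of coanalytic sets under it are coanalytic, so these functions are closed under composition. Number uniformisation of a universal coanalytic set gives a {\em universal} such function $u$: every partial $\bP^1_1$-measurable $f$ has a {\em code} $c$ with $f(x)=u(\langle c,x\rangle)$ for all $x$ (cf.~\cite[Chapter 4]{mos}). Equations between partial functions include that both sides are defined at the same points.

The next lemma is another instance of Solovay's game.

\begin{Lemma}\label{lem:glue}
Let $X$ be coanalytic and $H\subseteq X\times\calN$. If $H$ has a Borel uniformising function on every Borel subset of $X$, then it has a $\bP^1_1$-measurable uniformising function with domain $X$.
\end{Lemma}

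\begin{proof}
Player I plays $x$ and Player II plays $c$. Player II wins if either $x\notin X$, or $u(\langle c,x\rangle)$ is defined and $(x,u(\langle c,x\rangle))\in H$. By Fact \ref{fact:bound}, the outcomes of a winning strategy for I would lie in a Borel set $Y\subseteq X$. Player II would defeat it with a code of a uniformising function on $Y$. So II has a winning strategy $\tau$, and we take $x\mapsto u(\langle\tau(x),x\rangle)$, restricted to $X$.
\end{proof}

With boundedness, this gives Solovay's theorem that every subset of $\om_1^n$ is coanalytic in the codes: apply the lemma to its characteristic function on $\WO^n$.

For $T\in\calS(Q)$, let $q_T$ be the label of the root, and let $T_\gamma$ be the subtree at the node $(\gamma)$, when this node exists. As usual, $S\leq_hT$ holds iff
\begin{equation}\label{eq:rec}
\big(q_S\leq_Qq_T\text{ and }S_\gamma\leq_hT\text{ for all }\gamma\big)\quad\text{or}\quad S\leq_hT_\delta\text{ for some }\delta.
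\end{equation}
No choice is needed here. Since the nodes are well-orderable, the relation defined recursively by (\ref{eq:rec}) yields a monotone map by always taking the least suitable node.

Let $M_T$ be the coanalytic set of all $x$ such that $u(x)=\langle w,y\rangle$ is defined, $w\in\WO$, and $(|w|)\in T$. We define recursively
\[\nu(T)(x)=\begin{cases}\nu(T_{|w|})(y)&\text{if }x\in M_T\text{ and }u(x)=\langle w,y\rangle,\\ q_T&\text{if }x\notin M_T.\end{cases}\]
The value $\nu(T)(x)$ depends only on $u(x)$, and it is $q_T$ if $u(x)$ is undefined.

\begin{Lemma}\label{lem:nu}
\begin{enumerate}
\item $\nu(T)$ is a prime in $\bC(Q^\calN)$, and $\nu(T_\gamma)\leq_W\nu(T)$ for all $\gamma$.
\item Every analytic subset of $M_T$ is covered by countably many Borel sets $Y$, each of which satisfies $\nu(T)\upto Y\leq_\Bor\nu(T_\gamma)$ for some $\gamma$.
\item Let $X$ be coanalytic. If $A(x)\leq_Qq_T$ for $x\notin X$, and $A\upto Y\leq_\Bor\nu(T)$ for every non-empty Borel $Y\subseteq X$, then $A\leq_W\nu(T)$.
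\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given a Borel $f$, let $c$ be a code of $x\mapsto u(f(\langle x,x\rangle))$ and put $z=\langle c,c\rangle$. Then $u(z)=u(f(z))$, so $\nu(T)(z)=\nu(T)(f(z))$. Thus $\nu(T)$ is prime. Let $X_n$ consist of the points at which the recursion reaches a node of length $n$, and let $a_n$ give the label of that node. These sets and the fibres of $a_n$ are coanalytic by the remarks above, and $\bigcap_nX_n=\emptyset$ since $T$ is well-founded. Finally, if $|w|=\gamma$ and $c$ is a code of $y\mapsto\langle w,y\rangle$, then $y\mapsto\langle c,y\rangle$ reduces $\nu(T_\gamma)$ to $\nu(T)$.

(2) Enlarge the set to a Borel subset of $M_T$. There $u$ is Borel and $|w|$ is bounded. Split this subset according to the value of $|w|$.

(3) By Lemma \ref{lem:glue}, there is a $\bP^1_1$-measurable $f$ with domain $X$ such that $A\leq_Q\nu(T)f$ on $X$. Let $c$ be a code of $uf$. Then $\nu(T)(\langle c,x\rangle)$ equals $\nu(T)(f(x))$ on $X$ and $q_T$ elsewhere. So $x\mapsto\langle c,x\rangle$ is a reduction.
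\end{proof}

\begin{Lemma}\label{lem:nu-embed}
For $S,T\in\calS(Q)$ we have: $S\leq_hT$ iff $\nu(S)\leq_W\nu(T)$. In particular, $\calS(Q)$ is a bqo.
\end{Lemma}

\begin{proof}
By induction on the heights, it suffices to show that the relation $\nu(S)\leq_W\nu(T)$ satisfies the recursion (\ref{eq:rec}). If $q_S\leq_Qq_T$ and $\nu(S_\gamma)\leq_W\nu(T)$ for all $\gamma$, then $\nu(S)\leq_W\nu(T)$ by Lemma \ref{lem:nu} (2) and (3), with $X=M_S$. If $\nu(S)\leq_W\nu(T_\delta)$, the same follows from Lemma \ref{lem:nu} (1).

Conversely, let $\nu(S)\leq_W\nu(T)$. Then all $\nu(S_\gamma)$ are below $\nu(T)$, so we may assume $q_S\not\leq_Qq_T$. Let $A(\langle w,x\rangle)$ be $\nu(S)(x)$ if $w\in\WO$, and $q_S$ otherwise. By Lemma \ref{lem:nu} (3), $A\leq_W\nu(S)$. Let $g$ be a continuous reduction of $A$ to $\nu(T)$. The set
\[\{w: g(\langle w,x\rangle)\in M_T\text{ for all }x\}\]
is coanalytic and contains $\calN\setminus\WO$. Since $\calN\setminus\WO$ is not coanalytic, the set also contains some $w\in\WO$. For this $w$, the map $x\mapsto g(\langle w,x\rangle)$ reduces $\nu(S)$ to $\nu(T)$, and its range is an analytic subset of $M_T$. By Lemmas \ref{lem:nu} (2) and \ref{lem:prime}, $\nu(S)$ is Borel reducible, hence Wadge reducible, to some $\nu(T_\delta)$.
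\end{proof}

To prove surjectivity we have to combine $\om_1$ many trees. The following lemma replaces the axiom of choice at that point.

\begin{Lemma}\label{lem:list}
For each $\lambda<\om_2$ there is a list of trees in $\calS(Q)$, of length at most $\om_1$, which represents every tree in $\calS(Q)$ of height less than $\lambda$ up to $\equiv_h$.
\end{Lemma}

\begin{proof}
Fix an injection $\lambda\to\om_1$ and an enumeration of $Q$. By recursion on $\zeta<\lambda$, we define a list $L_\zeta$ of trees of height at most $\zeta$ which represents all such trees. Use the injection to merge the earlier lists into one list $L$ of length at most $\om_1$. For $q\in Q$ and finite $e\subseteq L$, form the tree with root label $q$ whose immediate subtrees are the members of $L$ lying above no member of $e$. These trees are canonically listed in length at most $\om_1$, and they form $L_\zeta$.

Since $\leq_h$ is a bqo, every downward closed subset of $L$ arises from some finite $e$. A tree $T$ of height at most $\zeta$ is therefore equivalent, by (\ref{eq:rec}), to the member of $L_\zeta$ given by $q_T$ and $\{S\in L:\exists\gamma\,(S\leq_hT_\gamma)\}$. Finally, merge all the $L_\zeta$.
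\end{proof}

\begin{Lemma}\label{lem:nu-onto}
Let $A\in\bC(Q^\calN)$, and let a prime $p$ be Borel equivalent to $A\upto Z_0$ for a Borel set $Z_0$. Then $p\equiv_W\nu(T)$ for some $T\in\calS(Q)$.
\end{Lemma}

\begin{proof}
We use induction on the degree of $p$. Let $(X_n,a_n)$ witness $A\in\bC(Q^\calN)$. Call a Borel set $Z\subseteq Z_0$ {\em large} if $p\leq_\Bor A\upto Z$. By Lemma \ref{lem:prime}, every countable Borel partition of a large set has a large piece.

We claim that, for some $n$, there is a large $Z\subseteq X_n$ such that $Z\cap X_{n+1}$ has no large subset. Otherwise we construct large sets $Z_n\subseteq X_n$ as follows. Given $Z_n$, fix a complete separable metric $d_n$ on it which refines its topology and has the same Borel sets. Then choose a large $Z_{n+1}\subseteq Z_n\cap X_{n+1}$ of diameter at most $2^{-n}$ in each of $d_0,\dots,d_n$. Any sequence $x_n\in Z_n$ converges in every $(Z_m,d_m)$. Its limit in $\calN$ therefore lies in $\bigcap_mX_m=\emptyset$, which proves the claim.

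Fix such $n$ and $Z$. The fibres of $a_n\upto Z$ are Borel, so after shrinking $Z$ we may assume that $a_n$ has a constant value $q$ on $Z$. Put $X=Z\cap X_{n+1}$. Then $A=q$ on $Z\setminus X$.

Let $(Y_\beta)_{\beta<\om_1}$ be as in Fact \ref{fact:bound} for $X$. No $Y_\beta$ is large. By Lemma \ref{lem:decomp} and the induction hypothesis, $Y_\beta$ splits into countably many Borel pieces, on each of which $A$ is Borel equivalent to some $\nu(S)\leq_Wp$. Let $\lambda_\beta<\om_2$ be least such that this can be done with trees of height less than $\lambda_\beta$. By regularity, $\lambda=\sup_\beta\lambda_\beta<\om_2$. Take the list for $\lambda$ from Lemma \ref{lem:list}. Let $T$ have root label $q$, and let its immediate subtrees be the members $S$ of the list with $\nu(S)\leq_Wp$. Then $A\upto Y\leq_\Bor\nu(T)$ for each non-empty Borel $Y\subseteq X$. Applying Lemma \ref{lem:nu} (3) to the extension of $A\upto Z$ by the value $q$, we get $p\leq_\Bor\nu(T)$.

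Suppose that $\nu(T)\not\leq_\Bor p$. Then $\nu(T)\not\leq_WAr$, where $r$ is a Borel retraction onto $Z$. By Lemma \ref{lem:wadge}, there is a continuous $\sigma$ with
\[\nu(T)(\sigma(x))\not\leq_QA(x)\quad\text{for all }x\in Z.\]
So $\sigma$ maps the analytic set $Z\setminus X$ into $M_T$. Cover the image by Borel sets $W_i$ as in Lemma \ref{lem:nu} (2). The set $Z\setminus\bigcup_i\sigma^{-1}(W_i)$ is a Borel subset of $X$, hence not large. Thus some $Z'=Z\cap\sigma^{-1}(W_i)$ is large. By the choice of the subtrees of $T$, there is a Borel reduction $g$ of $\nu(T)\upto W_i$ to $p$. Then $p(g\sigma(x))\not\leq_QA(x)$ for all $x\in Z'$. By Lemma \ref{lem:absorb} (3), $Z'$ is not large, a contradiction. So the primes $p$ and $\nu(T)$ are Borel equivalent, and hence Wadge equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}.]
By Lemma \ref{lem:nu-embed}, the range $R\subseteq P_Q$ of $\nu$ satisfies $R\simeq\calS(Q)$. By Lemma \ref{lem:nu-onto}, the values of a profile of any $A\in\bC(Q^\calN)$ may be replaced by equivalent elements of $R$. By Lemma \ref{lem:prime}, $A\leq_\Bor B$ iff each value of a profile of $A$ is below some value of a profile of $B$. Countable sums of elements of $R$ belong to $\bC(Q^\calN)$, so this gives the first isomorphism.

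By Lemmas \ref{lem:embed} and \ref{lem:onto}, each $A\in\bC(Q^\calN)$ is Wadge equivalent to $\widehat F$ for a Borel $R$-partition $F$. Conversely, all such $\widehat F$ belong to $\bC(Q^\calN)$ by its closure properties. Theorem \ref{mainth} now gives $(\bC(Q^\calN);\leq_\alpha)\simeq(\bD^1_1(\calS(Q)^\calN);\leq_\alpha)$, and Fact \ref{fact:ks} (1) gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega2}.]
Suppose that $\iota$ is such an isomorphism. After permuting the labels, we may assume that it fixes the three minimal elements. Then the range of $\iota(S)$ is the set of labels of $S$.

For $i\neq j$, let $N_{ij}=\nu(S)$, where $S$ has root label $i$ and a single leaf $(0)$ labeled $j$. It takes the value $j$ on a fixed coanalytic set and $i$ elsewhere, and $N_{ij}\not\equiv_WN_{ji}$. For any $3$-partition $B$, Lemma \ref{lem:wadge} applied to $N_{ji}$ and $B\upto B^{-1}\{i,j\}$ shows the following. If $N_{ij}\not\leq_WB$, then some coanalytic set $Z_{ij}(B)$ contains $B^{-1}(i)$ and misses $B^{-1}(j)$.

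Let $U$ be the tree with root label $2$ and two leaves labeled $0$ and $1$, and let $B\in\iota(U)$. No tree below $U$ has label set $\{0,1\}$, so $N_{01},N_{10}\not\leq_WB$. Suppose that also $N_{21}\not\leq_WB$. Then $B^{-1}(1)$ is the complement of $Z_{01}(B)\cup Z_{21}(B)$, so it is an analytic subset of $Z_{10}(B)$. Hence a Borel set $Y$ contains $B^{-1}(1)$ and misses $B^{-1}(0)$. But then $B$ omits one of its values on each of $Y$ and $\calN\setminus Y$, contrary to Lemma \ref{lem:prime}. Thus $N_{21}\leq_WB$, and symmetrically $N_{20}\leq_WB$.

For $\gamma<\om_2$, let $S^\gamma$ be the tree of decreasing sequences of ordinals below $\gamma$, labeled by the parity of their length. A label-preserving monotone map on $S^\gamma$ is strictly monotone, so $S^\gamma\leq_hS^\delta$ iff $\gamma\leq\delta$. Let $T$ have root label $2$ and immediate subtrees $S^\gamma$, $\gamma<\om_2$, and let $C\in\iota(T)$. For $i<2$ we have $N_{2i}\leq_WB\leq_WC$. Up to equivalence, only one tree below $T$ has label set $\{i,2\}$, so $N_{i2}\not\leq_WC$. Therefore
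\[X=C^{-1}\{0,1\}=Z_{02}(C)\cup Z_{12}(C)\]
is coanalytic. Take $(Y_\beta)_{\beta<\om_1}$ as in Fact \ref{fact:bound} for $X$.

A continuous reduction of $\iota(S^\gamma)$ to $C$ has analytic range inside $X$. So each $\gamma<\om_2$ belongs to one of the sets $I_\beta=\{\gamma:\iota(S^\gamma)\leq_\Bor C\upto Y_\beta\}$. By Lemma \ref{lem:decomp}, $C\upto Y_\beta$ splits into countably many $\{0,1\}$-valued primes below $C$. Each corresponds under $\iota$ to a $\{0,1\}$-labeled tree below $T$, hence below some $S^\delta$. By Lemma \ref{lem:prime}, each $I_\beta$ is therefore bounded in $\om_2$. This contradicts the regularity of $\om_2$.
\end{proof}

\section{Open question}

Theorem \ref{mainth} reduces the description of the $\leq_\alpha$-degrees of all $Q$-partitions to that of the single bqo $P_Q$. For $Q=\bar2$, this bqo is a well-ordered sequence of two-element antichains \cite{am03}. For $Q=\bar3$, we have described only the initial segment given by Theorem \ref{thm:trees}, and Theorem \ref{thm:omega2} shows that well-founded trees do not suffice for the rest. Is there a combinatorial description of all of $P_Q$? A first case to consider is that of transfinitely many coanalytic mind changes, where labeled trees with branches of transfinite length are natural candidates.

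\begin{thebibliography}{99}

\bibitem{am03} A. Andretta and D. A. Martin. Borel-Wadge degrees. {\em Fund. Math.} 177 (2003), 175--192.

\bibitem{Blo14} A. C. Block. {\em Operations on a Wadge-type hierarchy of ordinal-valued functions}. Master's thesis, Universiteit van Amsterdam, 2014.

\bibitem{cmm22} R. Carroy, A. Medini and S. M\"uller. Constructing Wadge classes. {\em Bull. Symb. Log.} 28 (2022); arXiv:1907.07612.

\bibitem{ems87} F. van Engelen, A. W. Miller and J. Steel. Rigid Borel sets and better quasiorder theory. {\em Contemp. Math.} 65 (1987), 199--222.

\bibitem{kan} A. Kanamori. {\em The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{ke95} A. S. Kechris. {\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{ki22} T. Kihara. On some topics around the Wadge rank $\om_2$. arXiv:2201.12472.

\bibitem{km18} T. Kihara and A. Montalb\'an. The uniform Martin's conjecture for many-one degrees. {\em Trans. Amer. Math. Soc.} 370 (2018); arXiv:1608.05065.

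\bibitem{km19} T. Kihara and A. Montalb\'an. On the structure of the Wadge degrees of bqo-valued Borel functions. {\em Trans. Amer. Math. Soc.} 371 (2019), 7885--7923.

\bibitem{ks} T. Kihara and V. Selivanov. Wadge-like degrees of Borel bqo-valued functions. {\em Proc. Amer. Math. Soc.} 150 (2022). Numbering as in arXiv:1909.10835.

\bibitem{mos} Y. N. Moschovakis. {\em Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.

\bibitem{mr09} L. Motto Ros. Borel-amenable reducibilities for sets of reals. {\em J. Symb. Log.} 74 (2009), 27--49.

\bibitem{mr10} L. Motto Ros. Beyond Borel-amenability: scales and superamenable reducibilities. {\em Ann. Pure Appl. Logic} 161 (2010); arXiv:1003.4647.

\bibitem{mss15} L. Motto Ros, P. Schlicht and V. Selivanov. Wadge-like reducibilities on arbitrary quasi-Polish spaces. {\em Math. Structures Comput. Sci.} 25 (2015); arXiv:1204.5338.

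\bibitem{s07} V. Selivanov. Hierarchies of $\bD^0_2$-measurable $k$-partitions. {\em Math. Log. Q.} 53 (2007), 446--461.

\bibitem{st81} J. R. Steel. Closure properties of pointclasses. In {\em Cabal Seminar 77--79}, Lecture Notes in Mathematics 839, Springer, 1981.

\bibitem{wad84} W. W. Wadge. {\em Reducibility and determinateness on the Baire space}. PhD thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
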